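# A one-series proof of Popov's theorems on almost invariant half-spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Popov proved that if a closed subspace is almost invariant under a norm-closed space of operators, then its defects are uniformly bounded. He used this to show that a finitely generated commutative norm-closed algebra with an almost invariant half-space has an invariant half-space. Sirotkin and Wallis, also starting from the uniform bound, extended the second result to all norm-closed algebras. We obtain all these results from one short argument, which uses a power series and a triangular matrix. It needs no perturbation estimates, no Baire category argument and no operator of maximal defect.

## 1. Introduction

Let $X$ be a real or complex Banach space, $Y\subseteq X$ a closed subspace, and $T\in L(X)$ a bounded operator. The *defect* of $Y$ under $T$ is
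$$d(T)=\dim\,(Y+TY)/Y .$$
This is the rank of the map $Y\to X/Y$, $y\mapsto Ty+Y$. It is therefore also the codimension of $\{y\in Y: Ty\in Y\}$ in $Y$.

Following [1], we call $Y$ *almost invariant* under a set of operators if $d(T)<\infty$ for every $T$ in the set. A *half-space* is a closed subspace of infinite dimension and infinite codimension. Algebras need not be unital.

We prove the following two theorems.

**Theorem A.** *If a closed subspace $Y\subseteq X$ is almost invariant under a norm-closed linear subspace $\mathfrak S\subseteq L(X)$, then $\sup_{T\in\mathfrak S}d(T)<\infty$.*

**Theorem B.** *If a norm-closed algebra $\mathfrak A\subseteq L(X)$ has an almost invariant half-space, then it has an invariant half-space.*

### Previous proofs

Theorem A is due to Popov [5, Theorem 2.7]. His proof is a gliding hump argument. The coefficients of a series are chosen inductively, using a lemma on perturbations of independent vectors and estimates involving projections and biorthogonal functionals.

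Popov proved Theorem B for algebras generated by finitely many commuting operators [5, Theorems 3.6 and 3.7]. He combined Theorem A with an analysis of the defects of the powers of an operator, a descent on the defect, and an induction on the generators. Marcoux, Popov and Radjavi [4] treated arbitrary norm-closed algebras when the half-space is complemented. Sirotkin and Wallis [6, Theorem 1.1] adapted that argument to prove Theorem B as stated.

The proof in [6] is the simplest earlier one that we know. It has three steps.

1. Quote Theorem A to obtain an operator $T\in\mathfrak A$ of maximal defect.
2. Estimate the perturbations $T+\lambda S$ to show that every $S\in\mathfrak A$ maps $D=Y\cap T^{-1}Y$ into $U=Y+TY$. This is a version of Flanders' maximal-rank lemma [2].
3. Take the invariant subspace generated by $D$.

### What is new

Our contribution is a direct proof that a suitable pair $D\subseteq Y\subseteq U$ exists. This one argument replaces both Step 2 and the whole proof of Theorem A. We keep the easy Step 3. The uniform bound, on which the earlier proofs depend, becomes a two-line consequence.

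One can also shorten Step 1 by applying Baire's theorem to the sets $\{T:d(T)\le n\}$. That route still requires the semicontinuity of rank, the category argument and the separate maximal-rank lemma. None of these is used below.

The idea is that if no suitable pair exists, then successive witnesses to this failure automatically form a triangular matrix. Giving the $k$-th witness the weight $t^k$ then produces an operator of infinite defect.

Beyond linear algebra, we use three textbook facts:

- the Hahn–Banach theorem;
- the sum of a closed subspace and a finite-dimensional subspace is closed;
- an analytic function on the unit disc that is not identically zero has at most countably many zeros.

The spaces $D_n$ and $U_n$ below are versions, for several operators, of Popov's "downwards" and "upwards" constructions. The use of determinants to study the rank of an analytic family is classical; compare [3].

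## 2. The proof

**Proposition.** *Let a closed subspace $Y\subseteq X$ be almost invariant under a norm-closed linear subspace $\mathfrak S\subseteq L(X)$. Then there are closed subspaces $D\subseteq Y\subseteq U$ such that $\dim U/D<\infty$ and $TD\subseteq U$ for all $T\in\mathfrak S$.*

*Proof.* Suppose not. We choose $T_n\in\mathfrak S$, $y_n\in Y$ and $f_n\in X^*$ recursively for $n\ge1$. Given the $T_k$ with $k<n$, put
$$D_n=\{y\in Y: T_ky\in Y\text{ for all }k<n\},\qquad U_n=Y+\sum_{k<n}T_kY .$$
Since each $d(T_k)$ is finite, these are closed subspaces with $\dim U_n/D_n<\infty$. By our supposition, there are $T_n\in\mathfrak S$ of norm one and $y_n\in D_n$ with $T_ny_n\notin U_n$. Choose $f_n\in X^*$ that vanishes on $U_n$ and satisfies $f_n(T_ny_n)=1$.

For $0<t<1$, the operator
$$T(t)=\sum_{k\ge1}t^kT_k$$
belongs to $\mathfrak S$. Since $f_i$ vanishes on $T_kY$ for $k<i$,
$$f_i\bigl(T(t)y_j\bigr)=t^i g_{ij}(t),\qquad\text{where}\quad g_{ij}(t)=\sum_{k\ge i}f_i(T_ky_j)\,t^{k-i}.$$
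Each $g_{ij}$ has bounded coefficients, so it is analytic on the unit disc. Its constant term $f_i(T_iy_j)$ is $1$ if $j=i$. It is $0$ if $j>i$, because then $T_iy_j\in Y$. Thus the matrix $(g_{ij}(0))$ is triangular with ones on the diagonal, and each analytic function
$$\Delta_n(t)=\det\bigl(g_{ij}(t)\bigr)_{i,j\le n}$$
satisfies $\Delta_n(0)=1$.

The functions $\Delta_1,\Delta_2,\dots$ therefore have only countably many zeros in all. Choose $t\in(0,1)$ that is not among them. Then the matrix $\bigl(f_i(T(t)y_j)\bigr)_{i,j\le n}$ is invertible for every $n$. Since all the $f_i$ vanish on $Y$, the vectors $T(t)y_1,T(t)y_2,\dots$ are linearly independent modulo $Y$. So $d(T(t))=\infty$, a contradiction. ∎

*Proof of Theorem A.* Take $D$ and $U$ from the Proposition, and write $Y=D\oplus E$. For $T\in\mathfrak S$ we have $TY\subseteq U+TE$, so $d(T)\le\dim U/Y+\dim E=\dim U/D$. ∎

*Proof of Theorem B.* Let $Y$ be an almost invariant half-space for $\mathfrak A$. Take $D$ and $U$ from the Proposition, and put
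$$Z=D+\operatorname{span}\{Ty:T\in\mathfrak A,\ y\in D\}.$$
Since $\mathfrak A$ is closed under products, $Z$ is invariant. Also $D\subseteq Z\subseteq U$, so $Z$ is a finite-dimensional extension of $D$ and hence is closed. Finally, $D$ has infinite dimension and $U$ has infinite codimension, because $D\subseteq Y\subseteq U$ and $\dim U/D<\infty$. Thus $Z$ is a half-space. ∎

## 3. Two remarks

Neither remark is needed for the proofs above.

### Weak operator closure

Since $U$ is weakly closed, the set $\{T\in L(X):TD\subseteq U\}$ is closed in the weak operator topology. The bound $d(T)\le\dim U/D$ therefore holds on the whole weak operator closure of $\mathfrak S$. This recovers [5, Corollary 3.2]: a norm-closed algebra and its weak operator closure have the same almost invariant half-spaces.

### Closedness of $Y$ cannot be dropped

The statement of [5, Theorem 2.7] calls $Y$ a "linear subspace", a term that in that paper does not imply closedness. However, almost invariance is defined there only for closed subspaces, and the proof uses the boundedness of the projections $Y\oplus F\to F$ onto the error spaces. The following example shows that the statement is false for general non-closed $Y$. So Theorem A is its correct reading.

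Let $X=\ell_2\oplus\ell_2(\mathbb N\times\mathbb N)$. For $a,x\in\ell_2$ write $a\otimes x=(a_ix_j)_{i,j}$, and define
$$S_a(x,z)=(0,\,a\otimes x).$$
The map $a\mapsto S_a$ is a linear isometry, so $\mathfrak S=\{S_a:a\in\ell_2\}$ is norm closed. It is even a commutative algebra, since all products vanish.

Choose an algebraic linear projection $\pi$ of $\ell_2$ onto the space $c_{00}$ of finitely supported sequences. The linear span $V$ of the matrices $a\otimes x$ is the algebraic tensor product $\ell_2\otimes\ell_2$. Hence there is a linear map $b:V\to c_{00}$ with
$$b(a\otimes x)=\bigl(\pi(a)_n\,x_n\bigr)_{n\ge1}.$$

Put $Y=\ell_2\oplus\ker b$. Then $S_a(x,z)\in Y$ if and only if $x$ vanishes on the support of $\pi(a)$. Consequently
$$d(S_a)=|\operatorname{supp}\pi(a)| .$$
This is finite for every $a$, but it equals $n$ for $a=e_1+\dots+e_n$, where $(e_k)$ is the standard basis. The defects are therefore finite but unbounded.

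## References

Theorem numbers in [5] and [6] refer to the arXiv versions.

[1] G. Androulakis, A. I. Popov, A. Tcaciuc and V. G. Troitsky, *Almost invariant half-spaces of operators on Banach spaces*, Integral Equations Operator Theory **65** (2009), 473–484.

[2] H. Flanders, *On spaces of linear transformations with bounded rank*, J. London Math. Soc. **37** (1962), 10–16.

[3] J. S. Howland, *Analyticity of determinants of operators on a Banach space*, Proc. Amer. Math. Soc. **28** (1971), 177–180.

[4] L. W. Marcoux, A. I. Popov and H. Radjavi, *On almost-invariant subspaces and approximate commutation*, J. Funct. Anal. **264** (2013), 1088–1111; arXiv:1204.4621.

[5] A. I. Popov, *Almost invariant half-spaces of algebras of operators*, Integral Equations Operator Theory **67** (2010), 247–256; arXiv:0909.3491.

[6] G. Sirotkin and B. Wallis, *Almost-invariant and essentially-invariant halfspaces*, Linear Algebra Appl. **507** (2016), 399–413; arXiv:1509.07428.
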